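# A constant-factor approximation for 2-connected subgraphs with k terminals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic constant-factor approximation for finding a minimum-cost 2-vertex-connected, or 2-edge-connected, subgraph containing at least k terminals. The best previous ratio for the vertex-connected problem was O(log n · log k). Connectivity two is the limit: for every fixed λ ≥ 3, the λ-connected problem is Label-Cover hard. We also show that a minimum-density cycle through at least two terminals can be found exactly in polynomial time. These results answer the three open questions of Chekuri and Korula (2008).

## 1. Introduction

In **k-λVC** we are given an undirected n-vertex graph with nonnegative edge costs, a set of terminals, and an integer k. We seek a cheapest λ-vertex-connected subgraph containing at least k terminals. **k-λEC** is the edge-connected version. Edges may not be duplicated.

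### Previous work

For λ = 1 this is the k-MST problem. Blum, Ravi and Vempala [2] gave the first constant ratio, and Garg [6] obtained ratio 2.

For λ = 2, Lau, Naor, Salavatipour and Singh [11] gave an O(log n log k)-approximation for k-2EC. Chekuri and Korula [3, 4] gave an O(log ℓ log k)-approximation for the more general k-2VC, where ℓ is the number of terminals. Tree embeddings give other polylogarithmic ratios [8, 12]. Nutov [12, Table 1] lists O(log n log k) as the best ratio for the vertex-connected problem and O(log k) for the edge-connected one. A constant was known for k-λEC with metric costs [13].

To my knowledge, no sublogarithmic ratio was known for either problem with general costs. As noted in [3], the Lagrangian property behind the k-MST algorithms was not known to extend to connectivity two.

For large λ, a good approximation for k-λEC would improve the known ratios for densest k-subgraph [11].

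Chekuri and Korula [3] asked three questions:

1. Can the ratio for k-2VC, or at least k-2EC, be improved to O(log n) or better?
2. Can the problems be approximated for λ > 2?
3. Can a minimum-density cycle with at least two terminals be approximated within a constant, or even found exactly?

### Results

**Theorem 1.** k-2VC and k-2EC have deterministic polynomial-time O(1)-approximation algorithms.

The proof gives a ratio below 10⁸. I have not tried to optimize it.

**Theorem 2.** Fix λ ≥ 3 and ε > 0. Unless NP ⊆ DTIME(n^{polylog n}), neither k-λVC nor k-λEC can be approximated within $2^{\log^{1-\varepsilon}n}$ in polynomial time, even when every vertex is a terminal.

Here, as in [3, 11], the whole subgraph must be λ-connected.

**Theorem 3.** Given positive terminal weights, one can find in polynomial time a cycle minimizing cost divided by terminal weight, among all cycles with at least two terminals.

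Along the way we remove the log k loss from the Chekuri–Korula pruning theorem (Theorem 10).

### Outline of the proof of Theorem 1

The natural LP connects each terminal t to a root to an extent $z_t$. The algorithm of [3] keeps one dyadic level of z and so loses a logarithm. We keep all the levels, give the terminals prizes, and merge them repeatedly.

- Section 4 shows that whenever the LP is very profitable for some prizes, there is a cheap merge. It is paid for without using its largest prize.
- If a merge moves prize to a higher level, the doubling of z makes up for its cost.
- Merges within a level have no such gain. Once they have used a fixed fraction of the prize, we rebuild those connections from scratch. Either this is much cheaper, or the dual LP supplies prizes under which these terminals admit no cheap merge among themselves (Section 5).

Section 6 combines these steps, and Sections 7 and 8 reach the quota k.

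## 2. Preliminaries

All numbers are rational, and "find" means in deterministic polynomial time. Auxiliary graphs may have parallel edges, and two parallel edges form a cycle. We identify subgraphs with edge sets and write $c\cdot x=\sum_e c_ex_e$. A cheapest cycle through two given vertices or edges can be found by min-cost flow.

A graph is *nonseparable* if it is connected, has an edge, and has no cut vertex. Any two of its edges then lie on a common cycle. A *block* is a maximal nonseparable subgraph. We use two standard facts.

**Union.** The union of two nonseparable graphs sharing two vertices is nonseparable. So is the union of a nonseparable graph with a path whose two distinct ends lie in it.

**Substitution.** Let H be nonseparable. Let P be an edge of H, or a two-edge path whose middle vertex has degree two, with distinct ends a and b. Replacing P by any nonseparable graph D containing a and b gives a nonseparable graph, even if D overlaps the rest of H. Indeed, after deleting a vertex y, the graph D − y is connected, and every other vertex reaches {a,b}∖{y} without using P.

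A cycle *switches on* an edge set A *at* a vertex v if exactly one of its edges at v lies in A. The number of such vertices is even. It is positive if the cycle has edges both inside and outside A.

For disjoint vertex sets S and W, let δ(S,W) be the set of edges between S and V∖(S∪W). We use two published theorems.

**Fact A (Seymour [14]).** A nonnegative vector x is a nonnegative combination of cycles if and only if $x_e\le x(\delta(S)\setminus e)$ for every cut δ(S) and every e ∈ δ(S).

These vectors form the *cycle cone*. It contains every edge set with all degrees even. By Fact A it is **closed under coordinatewise maximum**. Its inequalities can be separated by minimum cuts, so a decomposition into cycles can be found [7].

**Fact B (Fleischer, Jain and Williamson [5]).** Let a set of vertex pairs and $x\in[0,1]^E$ be given. Suppose x(δ(S,W)) ≥ 2 − |W| whenever some pair has one vertex in S and the other outside S∪W. Then one can find a subgraph of cost at most 2c·x in which each pair lies on a common cycle.

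**The relaxation.** Fix a *root edge* r of cost zero. A terminal will be either a vertex not on r, or a zero-cost edge other than r. For nonnegative x and z, we say that **x supports z** if, for each terminal t, some nonnegative combination of cycles through t and r has total weight $z_t$ and is coordinatewise at most x. We call this combination the *flow of t*. Flows are given explicitly.

## 3. A separation lemma

This is an analogue of cutting a ball at a random radius. It uses the shortest-path-tree structure of Suurballe and Tarjan [15].

**Lemma 4.** Let s be a vertex or a zero-cost edge, let R > 0, and let y ≥ 0 be edge weights. One can find a set F of positive-cost edges such that

- $y(F)\le 15\,(c\cdot y)/R$, and
- every edge on a cycle through s in G − F lies on a cycle through s in G of cost at most R.

*Proof.* Subdivide every edge into two halves of equal cost. If s is an edge, let s now denote its midpoint. Work in the component of s.

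Let d be the distance from s. Let τ be a shortest-path tree directed away from s, and let $\tau_w$ be the subtree rooted at w. Give each arc (u,v) the reduced cost c(uv) + d(u) − d(v). This lies in [0, 2c(uv)] and is zero on τ.

Set h(s) = 0. For v ≠ s, let h(v) be the least reduced cost of two distinct internally disjoint s–v paths, or ∞ if there are none. The cheapest cycle through s and v costs 2d(v) + h(v).

We claim that for a vertex w ≠ s and an edge uv,

$$h(v)\le h(w)+2c(uv) \tag{1}$$

in each of the following cases:

- (a) u = w and $v\notin\tau_w$;
- (b) $u\notin\tau_w$ and $v\in\tau_w\setminus\{w\}$.

We may assume v ≠ s and h(w) < ∞. Consider the digraph formed by τ, two optimal paths to w, and the arc (u,v). Its reduced cost is at most the right side of (1). Delete a vertex q ∉ {s,v}.

In case (a), if q = w then the tree path to v survives. Otherwise w is reachable, and hence so is v. In case (b), if $q\in\tau_w$ then the tree path to u followed by (u,v) survives. Otherwise w is reachable and the tree path from w to v survives.

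In both cases the digraph also has two s–v paths with different last arcs, namely the tree arc and (u,v). Menger's theorem gives (1).

For ρ ∈ [0, R/3], mark an edge uv if, for one of its two orientations,

$$d(u)\le\rho<d(v)\qquad\text{or}\qquad \rho<h(v)\le\rho+2c(uv).$$

Let F be the set of original edges with a marked half. Zero-cost edges are never marked. An edge uv is marked for a set of ρ of measure at most 5c(uv). So some ρ gives the bound on y(F), and only polynomially many values need to be tried.

Let C be a cycle through s with no marked edge. All its vertices have d ≤ ρ. Call a vertex *low* if h ≤ ρ. If uv ∈ C and h(v) ≤ ρ + 2c(uv), then v is low. It suffices to show that all vertices of C are low, since then 2d + h ≤ R at every midpoint on C.

Choose a child w of s such that C meets $\tau_w$. The cycle leaves $\tau_w$ by a non-tree edge vu with $v\in\tau_w$. The tree paths to v and u show that h(v) ≤ 2c(uv). So C has a low vertex other than s.

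Suppose some vertex of C is not low. Then C has a subpath with distinct low ends a and b whose interior is nonempty and has no low vertex. Name the ends so that $b\notin\tau_a$; then a ≠ s. If the neighbour of a on this path is outside $\tau_a$, it is low by (a). Otherwise the path leaves $\tau_a$ from an interior vertex, which is low by (b). Both are contradictions. ∎

## 4. A profitable LP yields a cheap merge

In the auxiliary graphs below, added edges have cost zero and are called *spokes*. Edges and vertices of G are called *real*.

### 4.1 Vertex terminals with equal prizes

**Lemma 5.** Let T be a set of vertex terminals, let x support z, and let R > 0 satisfy R·z(T) > 16c·x. One can find a nonseparable Q and a nonempty set X of terminals in Q such that c(Q) ≤ 3R|X|, and either |X| ≥ 2 or r ∈ Q.

*Proof.* Let $O_t$ be the union of the cycles through t of cost at most 3R. If $O_t$ contains r or another terminal, one such cycle suffices. If two sets $O_t$ share an edge, the union of two such cycles suffices. Assume that neither happens.

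Apply Lemma 4 at t, with y equal to x on $O_t$ and zero elsewhere, to get $F_t$. Since the sets $O_t$ are edge-disjoint,

$$R\sum_t x(F_t\cap O_t)\le15\,c\cdot x.$$

Let $A_t\subseteq O_t$ be the union of the cycles through t in $G-F_t$. Form G′ by deleting the edges of every $A_t$ and adding a spoke from t to each other vertex of $A_t$.

The *image* of a cycle C through r consists of its surviving real edges, together with each spoke tv such that C switches on $A_t$ at v. The image has even degrees. It has positive degree at t whenever t ∈ C, because $r\notin A_t$.

Take the image of each terminal's flow, and then the coordinatewise maximum over terminals. By Fact A the result is a combination $\sum_Z\mu_Z Z$ of cycles of G′. It is at most x on real edges and has degree at least $2z_t$ at t. Writing $X_Z$ for the set of terminals on Z, we get

$$\sum_Z\mu_Zc(Z)\le c\cdot x,\qquad \sum_Z\mu_Z|X_Z|\ge z(T).$$

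Each spoke can be substituted by a real cycle of cost at most R, and Z has at most $2|X_Z|$ spokes. So we are done if some Z has $|X_Z|\ge2$ and $c(Z)\le R|X_Z|$. Suppose there is no such Z.

Consider Z with $X_Z=\{t\}$ and c(Z) ≤ R. The same substitution shows that its real edges lie in $O_t$. It has a real edge, and that edge is not in $A_t$. If Z avoided $F_t$, then substituting its spokes by cycles through t in $G-F_t$ would put that edge in $A_t$. Hence Z meets $F_t\cap O_t$. It follows that

$$R\,z(T)\le\sum_Z\mu_Zc(Z)+R\sum_t x(F_t\cap O_t)\le16\,c\cdot x,$$

a contradiction. ∎

### 4.2 Edge terminals with arbitrary prizes

**Lemma 6.** Let T be a set of edge terminals with numbers $p_t>0$, and put $p_r=\infty$. Suppose x supports z and $\sum_t z_tp_t>25\,c\cdot x$. One can find a nonseparable Q, a nonempty X ⊆ T∩Q, and an edge $t_0\in Q\cap(T\cup\{r\})$ outside X, such that

$$c(Q)\le72\,p(X)\qquad\text{and}\qquad p_{t_0}\ge\max_{t\in X}p_t.$$

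*Proof.* We stop as soon as such a triple appears, and derive a contradiction if none does. Order T by nondecreasing p, and put r last.

**Step 1: balls.** Process the terminals in order. Let $c_t$ be c with the edges of all earlier balls $O_u$ given cost zero. The *ball* $O_t$ consists of t and all cycles through t of $c_t$-cost at most $3p_t$. An edge has positive modified cost only in the first ball containing it, so

$$\sum_t\sum_{e\in O_t}c_t(e)x_e\le c\cdot x. \tag{2}$$

For every $e\in O_t$ we construct a nonseparable $D_t(e)$ that contains t and e and has true cost at most $6p_t$. Given these graphs,

(∗) any two vertices of $O_t$ lie, together with t, in a nonseparable graph $D_t(f)\cup D_t(f')$ of cost at most $12p_t$.

Put $D_t(t)=\{t\}$. For e ≠ t, take a cycle through t and e of $c_t$-cost at most $3p_t$. It consists of t and three paths: the edge e, and two possibly trivial paths joining t to e.

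Walk along each of the three paths. On meeting an edge f of an earlier ball $O_u$, let f′ be the last edge of that path in $O_u$. Replace the stretch from f to f′, inclusive, by one new edge, and continue after it. The result is still a cycle. Now substitute each new edge by the corresponding $D_u(f)\cup D_u(f')$.

Let X be the set of terminals u used. Each is used at most three times. So we obtain a nonseparable Q containing t, e and X, with

$$c(Q)\le3p_t+36\,p(X).$$

If $36p(X)>3p_t$, stop with $t_0=t$. Otherwise put $D_t(e)=Q$.

If $r\in O_t$, stop with $Q=D_t(r)$, X = {t} and $t_0=r$. From now on, no ball contains r.

**Step 2: a laminar family.** Apply Lemma 4 at t with costs $c_t$, with $R=p_t$, and with x restricted to $O_t$. By (2), the resulting sets $F_t$ satisfy

$$\sum_t p_t\,x(F_t\cap O_t)\le15\,c\cdot x. \tag{3}$$

Let $A_t$ be the block of $G-F_t$ containing t. Each of its other edges lies on a cycle through t of $c_t$-cost at most $p_t$. In particular $A_t\subseteq O_t$.

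If u precedes t, then $A_u$ has zero $c_t$-cost, so it is a nonseparable subgraph of $G-F_t$. Hence it is either contained in $A_t$ or edge-disjoint from it.

Put $A_r=E$. The *parent* of u is the first later t with $A_u\subseteq A_t$. Children of the same parent have edge-disjoint sets. The *own edges* of t are the edges of $A_t$ that lie in no child's set. Every edge is an own edge of exactly one member of T∪{r}.

**Step 3: decomposition into cycles.** For t ∈ T∪{r}, build a graph $G_t$ on the real vertices from:

- the own edges of t;
- for each child u, a new *hub* $u^+$ with a spoke to each vertex of $A_u$;
- if t ≠ r, a new hub $t^-$ with a spoke to each vertex of $A_t$.

The image in $G_t$ of a cycle C of G consists of the own edges of t on C, together with each spoke $u^\pm v$ of $G_t$ such that C switches on $A_u$ at v.

This image has even degree at each hub. At a real vertex, each of the two edges of C contributes one image edge, unless both lie in the same child's set or both lie outside $A_t$. In those cases neither contributes. So all degrees are even.

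In each $G_t$, take the coordinatewise maximum of the images of all terminals' flows, and decompose it into cycles by Fact A. Let Z range over the cycles of all these decompositions, with weights $\mu_Z$. Each real edge e has total load at most $x_e$, so

$$\sum_Z\mu_Zc(Z)\le c\cdot x. \tag{4}$$

The spokes $u^+v$ and $u^-v$ receive equal values. So the cycles through $u^+$ and the cycles through $u^-$ have the same total weight, which we call $m_u$. Every cycle in the flow of u contains $u\in A_u$ and $r\notin A_u$, so $m_u\ge z_u$. Put

$$M=\sum_u m_up_u>25\,c\cdot x.$$

**Step 4: counting.** For a cycle Z with a hub, let t(Z) be the last terminal with a hub on Z. Let $X_Z$ be the set of other terminals with a hub on Z. If Z contains $t^-$, then t(Z) = t.

Substituting every hub by (∗) gives a nonseparable graph of cost at most $c(Z)+12p_{t(Z)}+12p(X_Z)$. If this is at most $72p(X_Z)$, stop with $t_0=t(Z)$. Otherwise every such Z satisfies

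$$p(X_Z)\le c(Z)/60+p_{t(Z)}/5. \tag{5}$$

Let N be the sum of $\mu_Zp_{t(Z)}$ over the cycles Z that contain $t(Z)^+$. The same sum over the other cycles with a hub equals M. Counting M at the hubs $u^+$ and using (4) and (5), we get

$$M\le N+\sum_Z\mu_Zp(X_Z)\le N+\frac{c\cdot x}{60}+\frac{M+N}{5}. \tag{6}$$

It remains to bound N. By (4), the cycles with $c(Z)\ge p_{t(Z)}$ contribute at most c·x.

Consider any other cycle Z counted in N, and put u = t(Z). Its other hubs are $w^+$ for earlier siblings w of u. Substitute $A_u$ for $u^+$, and $A_w$ for each $w^+$. The result is nonseparable and properly contains the block $A_u$, so it contains an edge $e\in F_u$. This edge is in neither $A_u$ nor any $A_w$, so it is a real edge of Z.

Now repeat the substitution, but replace $u^+$ by u together with at most two cycles through u, each of $c_u$-cost at most $p_u$. This gives a nonseparable graph containing u and e, of $c_u$-cost at most $3p_u$. Hence $e\in O_u$.

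So Z meets $F_u\cap O_u$. By (3), such cycles contribute at most 15c·x in total. Thus N ≤ 16c·x, and (6) gives

$$M\le\tfrac54\left(\tfrac65\cdot16+\tfrac1{60}\right)c\cdot x\le25\,c\cdot x,$$

a contradiction. ∎

## 5. Cost shares that rule out cheap merges

**Lemma 7.** Let a set U of zero-cost edges be partitioned into groups, each group g lying in a nonseparable subgraph $D_g$. One can find a subgraph F in which every group lies in one block, and numbers $p_t\ge0$ for t ∈ U, such that:

1. c(F) ≤ 8p(U);
2. $p(g)\le c(D_g)$ for every group g;
3. $p(X)\le c(Q)+\max_{t\in X}p_t$ for every nonseparable Q and every nonempty X ⊆ U∩Q.

*Proof.* Subdivide each edge of U and identify it with its midpoint. A vertex set is *splitting* if it contains some but not all members of some group. Let ν = |U| and

$$\varphi(i)=\frac{i(2\nu-i)}{2\nu^2}.$$

On {0,…,ν} this function is strictly increasing and strictly concave, with values in [0, ½]. Minimize c·x over x ≥ 0 subject to

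$$x(\delta(S,W))\ge2-|W|-\varphi(|S\cap U|) \tag{7}$$

for all disjoint S and W with S splitting and W∩U = ∅.

Only constraints with |W| ≤ 1 matter, and the graphs $D_g$ show that the LP is feasible. To separate (7), enumerate W and a pair to be split, and minimize a submodular function of S. So we can find an optimal x and an optimal dual solution y of polynomial support [7]. The dual constraints say that the pairs (S,W) with e ∈ δ(S,W) have total weight at most $c_e$. By optimality, y is supported on pairs with |W| ≤ 1, and $c\cdot x\le2\sum y$.

**Rounding.** We check that x′ = min(2x,1) satisfies Fact B for all pairs within a group.

- Let W = {w} with w ∉ U. Then (7) gives x(δ(S,W)) ≥ ½, so x′(δ(S,W)) ≥ 1.
- Let W = ∅. If no cut edge has x′ = 1, the cut has x′-value at least 3. Otherwise take such an edge and an end w ∉ U of it. The first case, applied to (S∖{w},{w}), supplies a second unit.
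- Let W = {w} with w ∈ U. One of δ(S) and δ(S∪{w}) has at most one edge at w. Apply the second case to that cut and drop this edge.

Fact B, after adding the free edges U, gives F with $c(F)\le4\,c\cdot x\le8\sum y$.

**Laminarity.** Call S∩U the *trace* of (S,W). We claim that the traces in the support of y form a laminar family.

Suppose two traces A and B have A∩B, A∖B and B∖A all nonempty. The non-splitting subsets of U are closed under union and complement. Therefore A∩B and A∪B are both splitting, or A∖B and B∖A are both splitting.

Encode (S,W) by the function f that equals 1 on S, ½ on W, and 0 elsewhere. Let f and f′ encode our two pairs. In the first case replace them by min(f,f′) and max(f,f′). In the second case replace them by min(f,1−f′) and min(1−f,f′).

The sum of the sizes |W| is unchanged. No edge is covered more often, because the indicator of uv ∈ δ(S,W) is max(0, 2|f(u)−f(v)|−1), a convex function of f(u) − f(v). The sum of the φ-terms strictly decreases. Moving a little dual weight to the new pairs would therefore improve y, which proves the claim.

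**The shares.** The *rank* of a group is the largest size of a support trace that splits it, or 0 if there is none. Order U by nonincreasing rank of the group.

Let A be a support trace. A group split by A has rank at least |A|. By laminarity, a group contained in A has rank less than |A|. So the first member of A belongs to a group that A splits.

Let $p_t$ be the total dual weight of the pairs whose trace has first member t. Then $p(U)=\sum y$, which gives property 1.

If |W| ≤ 1, a nonseparable graph with members of U both inside and outside S has an edge in δ(S,W). So the total dual weight of such pairs is at most the cost of that graph.

Every pair assigned to a member of g splits g, which gives property 2. For property 3, let $t_1$ be the first member of X. A trace assigned to $t\in X\setminus\{t_1\}$ contains t but not $t_1$. Hence $p(X\setminus\{t_1\})\le c(Q)$. ∎

## 6. Rounding all levels together

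**Proposition 8.** Let T be a set of edge terminals with prizes $\sigma_t>0$. Suppose x supports z and $\sum_t z_t\sigma_t>10^6\,c\cdot x$. One can find a nonseparable H containing r with c(H) < σ(T∩H).

*Proof.* Ignore terminals with $z_t=0$. Round each other $z_t$ down to a power of two, called its *level*. The root has level ∞.

We maintain a set of *live* terminals with the following invariants.

- Each live t has a value $w_t>0$, a nonseparable $B_t\ni t$, and a set $Y_t\subseteq T\cap B_t$. The sets $Y_t$ are disjoint, and $w_t\le\sigma(Y_t)-c(B_t)$.
- The live terminals are partitioned into groups, each within one level. Each group g lies in a nonseparable $D_g$ with $c(D_g)\le w(g)/4$.
- $\Phi:=\sum_{t\text{ live}}z_tw_t>5\cdot10^5\,c\cdot x$.

Initially $w_t=\sigma_t$, the groups are singletons, and $B_t=Y_t=D_{\{t\}}=\{t\}$. Call a group *fresh* if $c(D_g)\le w(g)/8$, and *stale* otherwise. Each iteration performs one of three operations.

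**Refresh.** For each level that has stale groups, apply Lemma 7 to those groups, and let U be their union. Suppose p(U) ≤ w(U)/64 at some level. Then c(F) ≤ w(U)/8. So some block of F contains at least one group and costs at most one eighth of the value of the groups it contains. Unite these groups into one fresh group, with this block as its graph, and end the iteration.

If no refresh applies, keep the shares p just computed. In each fresh group g, give one member the share w(g)/4 and the others zero. Then p(g) ≤ w(g)/4 for every group, by property 2 for the stale ones. Also

$$\sum_t z_tp_t\ge\Phi/64>25\cdot288\;c\cdot x.$$

Apply Lemma 6 to the terminals with positive share, using the numbers $p_t/288$. We obtain Q, X and $t_0$ with

$$c(Q)\le p(X)/4,\qquad p(X)>0,\qquad p_{t_0}\ge\max_{t\in X}p_t.$$

Let $X_{\rm top}$ be the members of $X\cup\{t_0\}$ of highest level, and let $X_{\rm low}$ be the rest.

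**Promote, if $p(X_{\rm low})>c(Q)$.** This case always applies when $t_0=r$. Take all groups that meet $X_{\rm low}$, and let ω be their total value. Then c(Q) ≤ ω/4.

Let J be the union of Q, the graphs $D_g$ of these groups, and the graphs $B_u$ of their members. Let Y be the union of their sets $Y_u$. Then J is nonseparable, and

$$\sigma(Y)-c(J)\ge\omega-\omega/4-\omega/4=\omega/2>0.$$

If $t_0=r$, output J. Otherwise choose $t\in X_{\rm top}$. Add J to $B_t$, add Y to $Y_t$, and add ω/2 to $w_t$. The members of the promoted groups cease to be live. The level of t is at least twice each of theirs, so Φ does not decrease.

**Merge, if $p(X_{\rm low})\le c(Q)$.** Split $X_{\rm top}$ into $X_{\rm fresh}$ and $X_{\rm stale}$ according to the type of group. Property 3 of Lemma 7 gives $p(X_{\rm stale})\le c(Q)+p_{t_0}$. Hence

$$p(X_{\rm fresh})\ge p(X)-2c(Q)\ge p(X)/2\ge2c(Q),$$

and $X_{\rm fresh}$ is nonempty. Moreover $|X_{\rm top}|\ge2$. Otherwise $p(X_{\rm top})\le p_{t_0}$, which would give $p(X)\le p(X_{\rm low})\le c(Q)$.

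The members of $X_{\rm fresh}$ lie in distinct groups. Unite these groups, together with one group meeting $X_{\rm stale}$ if there is one. At least two groups are united. The graph of the new group is the union of their graphs with Q.

The cost of Q is at most $p(X_{\rm fresh})/2$, which is one eighth of the value of the fresh groups involved. So the new group satisfies $c(D_g)\le w(g)/4$.

Every operation preserves the invariants and decreases

2·(number of groups) + (number of stale groups).

An operation is always available, so the algorithm produces its output within 2|T| iterations. ∎

We now return to vertex terminals. Put K = 5·10⁶.

**Theorem 9 (density rounding).** Let T be a set of vertex terminals, let x support z, and let π > 0 satisfy π·z(T) > K c·x. One can find a nonseparable H that contains r and j ≥ 1 terminals, with c(H) ≤ πj.

*Proof.* Let T′ initially be the set of terminals with $z_t>0$. While π·z(T′) > 192c·x, apply Lemma 5 to T′ with R = π/12. It gives Q and X with c(Q) ≤ π|X|/4. If r ∈ Q, output Q.

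Otherwise let a and b be the members of X with the largest and second largest z. Record a new zero-cost edge e = ab, with

$$z_e=z_b,\qquad \sigma_e=\pi(|X|-1)/2\ge c(Q),\qquad Q_e=Q.$$

Assign the terminals of X∖{a} to e and remove them from T′. Each of them has z at most $z_e$.

When the loop ends, add all recorded edges to G. They satisfy

$$\sum_e z_e\sigma_e\ge\tfrac12\bigl(\pi z(T)-192\,c\cdot x\bigr)>2\cdot10^6\,c\cdot x.$$

Next we construct a flow for each recorded edge e = ab. Choose a cycle from the flow of a and a cycle from the flow of b, each with probability proportional to its weight. Both contain r, so their union with e is nonseparable and contains a cycle through e and r. Give this distribution of cycles total weight $z_e=\min(z_a,z_b)$. Its load on old edges is at most 2x. So the values $z_e$ are supported by a vector of cost 2c·x.

Proposition 8 gives a nonseparable graph that contains r and costs less than σ(Y), where Y is its set of recorded edges. In particular Y is nonempty. Substitute $Q_e$ for each e ∈ Y. The result costs less than 2σ(Y), which is π times the number of terminals assigned to Y. It contains all those terminals. ∎

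## 7. Pruning with constant loss

Chekuri and Korula [3] prove a bound of the following form with O(log k)πk in place of 3πk. We follow their idea of merging clusters along cycles, but we weight each cluster by its unspent budget.

**Theorem 10.** Let H ⊆ G be nonseparable, with at least two edges and ℓ ≥ k ≥ 1 vertex terminals, and let c(H) ≤ πℓ. Suppose every vertex of H lies on a cycle of G through r of cost at most L. One can find a nonseparable subgraph of G that contains r and at least k terminals and costs at most 3πk + 2L.

*Proof.* We maintain edge-disjoint nonseparable subgraphs of H, called *clusters*. Initially there are none. Each terminal that lies in some cluster is assigned to exactly one cluster containing it. The other terminals are *loose*. A cluster B has w(B) < k assigned terminals and has *surplus* πw(B) − c(B) ≥ 0. A loose terminal has weight 1 and surplus π.

Form H′ by deleting the edges of each cluster B and adding a hub for B. Join the hub by spokes to the vertices that meet both B and H∖B.

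As in Section 4, each cycle of H has an even image in H′. Since any two edges of H lie on a common cycle, every edge of H′ lies in such an image. So the all-ones vector of H′ is in the cycle cone. Decompose it into cycles.

No cluster is all of H, since w(B) < ℓ. So every hub and every loose terminal has degree at least two, and is covered by cycles of total weight at least one. The surpluses are nonnegative, and their sum is

$$\pi\ell-\sum_Bc(B)\ge c(H').$$

Hence some cycle Z of the decomposition carries total surplus at least c(Z). Let ω be the total weight of its hubs and loose terminals. Then Z and its clusters together cost at most πω.

If ω < k, substitute the clusters for their hubs in Z. The result replaces them as one new cluster, to which we assign these ω terminals. The number of clusters plus the number of unclustered edges decreases, and we repeat.

Eventually ω ≥ k. List the real edges, hubs and loose terminals of Z in cyclic order. Each has weight at most k, with edges having weight zero. So the list can be cut greedily into consecutive pieces with weights in [k, 3k). Some piece, including its clusters, costs at most 3πk.

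With the spokes at its hubs, this piece is either a possibly trivial path with real ends a and b, or all of Z. In the latter case let a and b be any two real vertices of Z. Add a cheapest cycle through r and a, and a cheapest cycle through r and b. The union is nonseparable. Finally, substitute the clusters for their hubs. ∎

## 8. Proof of Theorem 1

Consider k-2VC on a simple graph, with k ≥ 1. Infeasibility, and the case OPT = 0, can be detected from the blocks of G and of its zero-cost subgraph. Otherwise, by trying polynomially many choices, guess an edge of an optimal solution and a number L with OPT ≤ L ≤ 2·OPT.

Subdivide the guessed edge into three. The middle edge is r and has cost zero, and the outer two share the original cost. Delete every vertex that is not on a cycle through r of cost at most L. The optimal solution survives, and so does every such cycle.

Find x and z such that

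$$x\text{ supports }z,\qquad0\le z\le1,\qquad z(T)\ge k,\qquad c\cdot x\le L.$$

The optimal solution shows that this LP is feasible. It can be solved with explicit flows, because its dual separation problem asks for a cheapest cycle through t and r.

Let $T_1=\{t:z_t\ge\frac12\}$. For each $t\in T_1$, the vector min(2x,1) dominates a convex combination of cycles through t and r. Apply Fact B to the pairs consisting of such a t and the midpoint of r. We get a nonseparable graph of cost at most 4L containing r and $T_1$.

Let $d=k-|T_1|$. If d ≤ 0 we are done. Otherwise $z(T\setminus T_1)\ge d$, and each of these terminals has $z_t<\frac12$. So as long as fewer than d of them have been collected, the uncollected ones have total z greater than d/2.

Put π = 2KL/d. Repeatedly apply Theorem 9 to the uncollected terminals and add the resulting graph. In the round that would reach the quota, first prune that graph to the remaining deficit by Theorem 10.

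All these graphs contain r, so their union is nonseparable. It contains a terminal, and so has more than one edge. Undoing the subdivision gives a 2-connected subgraph with at least k terminals. Its cost is at most

$$4L+3\pi d+2L=(6K+6)L<10^8\cdot\mathrm{OPT}.$$

For k-2EC with k ≥ 2, use the standard reduction. Replace each vertex v by a zero-cost clique consisting of one port for each incident edge and one copy of v. The copy is a terminal if v is. Each original edge joins its two ports. A 2-edge-connected subgraph together with its cliques is 2-vertex-connected. Conversely, contracting the cliques in a 2-vertex-connected subgraph leaves a 2-edge-connected one. ∎

**Corollary 11 (budget version).** Suppose some 2-connected subgraph of cost at most B > 0 has k ≥ 1 terminals, and let 0 < ε ≤ 1. One can find a 2-connected subgraph of cost at most (2+ε)B with Ω(εk) terminals.

The bicriteria algorithm of [4] loses a polylogarithmic factor in the number of terminals.

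*Proof.* Solve the same LP with L = B, and put d = ⌊εk/(6K)⌋. If d = 0, one cycle through a terminal suffices. Otherwise skip $T_1$ and collect d terminals as above, with π = 2KB/k. The uncollected terminals always have total z greater than k/2. The cost is at most 3πd + 2B ≤ (2+ε)B. ∎

## 9. Proof of Theorem 2

We reduce from Min-Rep, in the following form. We are given a set of labels and nonempty families $E_1,\dots,E_m$ of pairs of labels. We must choose as few labels as possible so that each family has a pair with both labels chosen. For every ε > 0, this cannot be approximated within $2^{\log^{1-\varepsilon}n}$ unless NP ⊆ DTIME(n^{polylog n}) [10].

The reduction uses the fact that a vertex of degree three forces all its edges. Such forcing is familiar from the minimum-degree subgraph problem [1].

First let λ = 3. Start with a triangle $o_1o_2o_3$. A *ring* is a cycle made of consecutive triples of vertices, where the i-th vertex of each triple is also adjacent to $o_i$. After any triple, one *slot* vertex may be inserted in the cycle. Each slot has exactly one neighbour off the ring. So every ring vertex has degree three.

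Create a ring $W_0$, and a ring $W_a$ for each label a that occurs in a pair. Then add:

- for each family $E_j$, a vertex $s_j$ adjacent to two slots of $W_0$;
- for each pair $\{a,b\}\in E_j$, a *selector* adjacent to $s_j$ and to two new *ports*. One port is adjacent to three slots of $W_a$, and the other to three slots of $W_b$.

One edge of each label ring $W_a$ costs 1, and all other edges are free. Let k be one more than the number of vertices outside $W_0$. Pad $W_0$ with triples until it has at least k vertices.

**From subgraphs to labels.** A feasible subgraph for either problem has minimum degree at least three. If it meets a ring, it therefore contains the whole ring and all neighbours of the ring.

By the choice of k it meets $W_0$, so it contains every $s_j$. Each $s_j$ needs a selector, the selector needs both its ports, and each port needs a slot of its label's ring. So the labels whose rings are used form a Min-Rep solution, and their number equals the cost.

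**From labels to subgraphs.** Given a Min-Rep solution, take the triangle, $W_0$, and all the $s_j$. Add the ring of each chosen label with all its ports. For each j, add one selector whose two labels are chosen. The cost is at most the number of chosen labels.

Each triple vertex has three paths to the triangle that are disjoint except at their start. One is its own edge, and the other two follow the ring in its two directions.

Every other vertex outside the triangle has three such paths to triple vertices:

- A port uses its three slots.
- A selector uses its two ports and $s_j$.
- The vertex $s_j$ uses its two slots and its selector.
- A slot uses its two ring neighbours, and reaches another slot through its off-ring neighbour.

So after any two vertices are deleted, every remaining vertex still reaches the triangle. The subgraph is 3-vertex-connected, and hence 3-edge-connected.

For λ > 3, add λ − 3 vertices adjacent to every vertex at zero cost, and count them when defining k. Adding them to a 3-connected graph makes it λ-connected. Removing them from a graph of minimum degree λ leaves minimum degree at least three. Both directions therefore carry over.

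The reduction has polynomial size and preserves the optimum, which proves the theorem. ∎

## 10. Proof of Theorem 3

We use the following result of Yamaguchi [16], which rests on weighted linear matroid parity [9]. Given nonnegative edge lengths, disjoint classes of vertices, and an integer q, one can find q vertex-disjoint paths of minimum total length, each joining vertices of two different classes.

Fix ρ ≥ 0. Subdivide every edge, splitting its cost between the halves. Replace each terminal t, of weight $w_t$, by twins t′ and t″ that both have the neighbours of t. Add a path $t'\,a_t\,b_t\,t''$ with edge lengths $\rho w_t$, 0, 0. The classes are {t′,t″}, $\{a_t\}$ and $\{b_t\}$ for all t. Ask for 2|T| paths.

Every class vertex must then be an end of a path. So for each t there are two possibilities:

- The edges $t'a_t$ and $b_tt''$ are paths of the solution, at cost $\rho w_t$.
- The edge $a_tb_t$ is a path of the solution, and t′ and t″ are both joined to twins of other terminals.

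After identifying twins, the solutions correspond to families of vertex-disjoint cycles of G, each cycle having at least two terminals. The length of a solution is

$$\rho\,w(T)+\sum_C\bigl(c(C)-\rho\,w(C)\bigr).$$

The optimum is less than ρw(T) exactly when some cycle with at least two terminals has density less than ρ. In that case the solution contains such a cycle.

After scaling costs and weights to integers, distinct densities differ by at least 1/w(T)². Binary search on ρ therefore finds an optimal cycle. ∎
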